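\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Proving that a basin is Wada: the braiding method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether three basins share one boundary is a question about arbitrarily small scales, and the merging method answers it only down to the resolution of a picture. We show that, in dissipative periodically forced systems with a two-dimensional phase space, the Wada property can be proved without looking at the boundary: \textit{if the attractors form a pseudo-Anosov braid, then their basins are Wada}. In the plane, three attractors with three different linking rates are enough, and for attracting fixed points the pseudo-Anosov braids are exactly those that force the property. When the braid is inconclusive, finitely many transient trajectories can supply the proof, six in the case of three attracting fixed points. These criteria need no hyperbolicity. When the basins are dense and their boundary is hyperbolic, the required trajectories exist if and only if the basins are Wada.
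\end{abstract}

\maketitle

\section{Introduction}

The lakes of Wada were invented to show that three plane regions can have the same shore \cite{yoneyama}. Much later, Kennedy and Yorke found this geometry in the basins of the forced damped pendulum \cite{ky}. Near such a boundary, any error in the initial condition leaves every final state possible. The property is now reported in many systems, but it remains hard to establish, because it concerns every boundary point at every scale.

The classical criterion is due to Nusse and Yorke \cite{ny}. It requires a boundary saddle whose unstable manifold enters every basin. It also requires a global condition, such as a basin cell built from invariant manifolds or a complete list of accessible periodic orbits. Related arguments were given for the pendulum by Hubbard \cite{hubbard}, and for H\'enon maps with small Jacobian by Hubbard and Oberste-Vorth \cite{hov}. The grid method \cite{grid} avoids invariant manifolds by searching for a third color between any two. The merging method of Daza, Wagemakers and Sanju\'an \cite{merging} needs only a picture, typically made of $10^6$ trajectories, and checks that the boundary survives when basins are merged. Its verdict holds up to a finite resolution.

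Later tests share this limitation. They include the Hausdorff-distance version of the merging method \cite{review}, the saddle-straddle method \cite{straddle} and the descriptors based on basin adjacency graphs \cite{bag}. The limitation matters: Haerter \textit{et al.} \cite{cascade} describe systems that the usual diagnostics classify as Wada, although no point borders all the basins. They obtain rigorous information on particular stable manifolds by interval arithmetic, and leave its extension to the whole boundary as an assumption.

Here we remove the finite resolution for invertible area-contracting systems in two dimensions. The key observation is that \textit{dissipation forces every basin to reach infinity, so attractors that braid around each other must drag each basin between the others}. The resulting \textit{braiding method} proves that the merged boundaries coincide exactly, using finitely many trajectories and no picture, saddle or invariant manifold.

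Several ingredients are known. The unboundedness of basins under area contraction is classical; unbounded basins of plane homeomorphisms are studied, for instance, in \cite{ortega}. The use of pseudo-Anosov braids to force chaos comes from Nielsen--Thurston theory \cite{thurston,boyland}. Our linking rates are averages of the relative rotation rates of Solari and Gilmore \cite{sg}; see also \cite{esg} on the organization of coexisting basins. Passeggi and Tal \cite{pt} deduce rotational horseshoes from finitely many orbits that travel from the ends of an annulus to neighborhoods of fixed points, an approach implemented in \cite{cgpt}. To our knowledge, neither the forcing of the Wada property by the braid of the attractors nor its characterization by finitely many transients has appeared before.

In Sec.~\ref{sec:inter} we introduce a separation property that implies the Wada property. Section~\ref{sec:desc} presents the method and proves that it is correct. Section~\ref{sec:anal} proves its completeness and sharpness and gives examples. Section~\ref{sec:concl} summarizes the results and their limits.

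\section{\label{sec:inter}Interlaced basins}

The phase space $X$ is the plane $\mathbb C$ or the cylinder $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$. A periodically forced system is a continuous family of homeomorphisms $f_t$ of $X$ with $f_0=\mathrm{id}$ and $f_{t+1}=f_t\circ f$, where $f=f_1$ is the stroboscopic map. We write $z(t)=f_t(z)$. Throughout the paper the system is \emph{dissipative}, in the following sense.
\begin{enumerate}[label=(H\arabic*)]
\item $\operatorname{area}f(V)<\operatorname{area}V$ for every nonempty bounded open set $V$.
\item There is a closed round disk $D$, or a band $D=\{|v|\le R\}$ on the cylinder, such that every compact set $K$ satisfies $f^n(K)\subset\operatorname{int}D$ for all large $n$.
\end{enumerate}
The damped Duffing oscillator and the forced damped pendulum are standard examples.

Let $U_1,\dots,U_N$, with $N\ge3$, be disjoint nonempty bounded open sets such that $f(\overline{U_i})\subset U_i$. They define attractors and basins
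\[
A_i=\bigcap_{n\ge0}f^n(\overline{U_i}),\qquad B_i=\bigcup_{n\ge0}f^{-n}(U_i).
\]
The basins are open, disjoint and invariant. The attractors may be chaotic, and the system may have other attractors that are not on the list. If $A_i$ is a periodic orbit, each connected component of $B_i$ contains exactly one of its points.

Following \cite{merging}, the \emph{merged boundary} of $B_i$ is
\[
M_i=\overline{B_i}\cap\overline{\textstyle\bigcup_{j\ne i}B_j}.
\]
We say that the basins are \emph{Wada} if $M_1=\dots=M_N\neq\emptyset$. This is the exact property that the merging method tests approximately. When the union of the basins is dense, $M_i$ is the topological boundary of $\operatorname{int}\overline{B_i}$. Thus the definition disregards only slits surrounded by a single basin.

We say that $B_k$ \emph{separates} $B_i$ from $B_j$ if every path from $B_i$ to $B_j$ meets $B_k$. The basins are \emph{interlaced} if this holds for all distinct $i,j,k$. This is an exact version, for arbitrary paths, of the idea behind the grid method \cite{grid}.

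\begin{lemma}\label{lem:inter}
If $B_k$ separates $B_i$ from $B_j$, then $\overline{B_i}\cap\overline{B_j}\subset\overline{B_k}$. Interlaced basins are Wada, and every path joining two of them contains a point of their common boundary.
\end{lemma}

\begin{proof}
Every disk centered at a point of $\overline{B_i}\cap\overline{B_j}$ contains a path from $B_i$ to $B_j$, and hence a point of $B_k$. This proves the first claim. For interlaced basins it gives $M_i=\bigcap_l\overline{B_l}$ for every $i$.

Now let a path $\gamma$ join two different basins. It visits a third one, and this visit cuts it into two paths, each joining different basins. Keep the one with the shorter parameter interval and repeat. The intervals shrink to a parameter $s$. The point $\gamma(s)$ is a limit of pairs of points in different basins, so it belongs to some $M_i$.
\end{proof}

\begin{lemma}\label{lem:unb}
Every component of every basin is unbounded.
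\end{lemma}

\begin{proof}
The map $f$ permutes the components of $B_i$. Only finitely many of them meet the compact set $f(\overline{U_i})\subset B_i$, and every orbit in $B_i$ eventually stays in this set. Hence each component $W$ satisfies $f^q(W)=W$ for some $q\ge1$. If $W$ were bounded, (H1) would give $\operatorname{area}f^q(W)<\operatorname{area}W$, a contradiction.
\end{proof}

\section{Braiding trajectories to prove the Wada property}

\subsection{\label{sec:desc}Description of the braiding method}

Suppose that a path joins two basins and avoids a third one. Its iterates also avoid the third basin, which extends to infinity. We give three ways of showing that this is impossible.

The first uses the braid traced by a finite union $P$ of periodic orbits. The surface $X\setminus P$ is a punctured sphere, with the one or two ends of $X$ counted as punctures. The \emph{braid type} of $P$ is the isotopy class of $f$ on this surface, up to conjugacy. A simple closed curve is \emph{essential} if it has at least two punctures on each side.

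We use two published facts. First, every isotopy class has finite order, preserves a family of disjoint essential curves, or is \emph{pseudo-Anosov} \cite{thurston,fm}. Second, let $I$ denote the minimal number of intersections of two curves up to isotopy. For a pseudo-Anosov class and any essential curves $C,C'$,
\begin{equation}\label{eq:growth}
I(f^n(C),C')\longrightarrow\infty\qquad(n\to\infty);
\end{equation}
see Expos\'e 12 of \cite{flp} and Chap.~14 of \cite{fm}.

\begin{theorem}\label{th:braid}
Suppose that each basin $B_i$ contains a periodic orbit $P_i$ that meets all its components. If the braid type of $P=P_1\cup\dots\cup P_N$ is pseudo-Anosov, then the basins are interlaced, and therefore Wada.
\end{theorem}

For a periodic attractor we take $P_i=A_i$. For a chaotic attractor enclosed in cyclically permuted trapping disks, Brouwer's theorem provides such an orbit.

\begin{proof}
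Suppose that a path from $B_i$ to $B_j$ avoids $B_k$. Extending it inside the basins, we may assume that it joins $P_i$ to $P_j$. Its image then contains a simple arc $\gamma$ that joins two different points of $P\setminus P_k$ and contains no other point of $P$. Let $C$ bound a thin disk around $\gamma$. This curve encloses two punctures and leaves outside $P_k$ and an end of $X$, so it is essential.

Choose $c\in P_k$; note that $P\subset\operatorname{int}D$ by (H2). By Lemma~\ref{lem:unb}, there is a simple polygonal arc in $B_k$ from $c$ to the exterior of $D$ that avoids the other points of $P$. Stop it when it first reaches $\partial D$, and continue straight out to an end of $X$. Call the resulting arc $\alpha$, and let $C'$ bound a thin disk around $\alpha$ in the sphere. This curve has $c$ and that end on one side, and $P_i\cup P_j$ on the other. It is therefore essential too.

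By invariance of $B_k$ and (H2), we have $f^n(\gamma)\subset\operatorname{int}D\setminus B_k$ for all large $n$. Hence $f^n(\gamma)$ and $\alpha$ are disjoint, and they have disjoint thin disk neighborhoods. The boundaries of these neighborhoods are isotopic to $f^n(C)$ and $C'$. Thus $I(f^n(C),C')=0$ for all large $n$, contradicting Eq.~\eqref{eq:growth}.
\end{proof}

The hypothesis can be decided from the braid word by the Bestvina--Handel algorithm \cite{bh}. For three fixed points in the plane it reduces to a product of matrices. Replace the two braid generators by
\begin{equation}\label{eq:mat}
\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\end{equation}
The braid is pseudo-Anosov exactly when the trace of the product exceeds $2$ in absolute value \cite{boyland,fm}.

A braid type does not change under continuation. Therefore, once Theorem~\ref{th:braid} applies to some periodic attractors, their basins remain Wada along every path of dissipative systems on which these attractors persist, whatever bifurcations the boundary undergoes.

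The second criterion only counts turns, and applies to attractors of any kind.

\begin{theorem}\label{th:wind}
Let $X=\mathbb C$, and let $z_i\in B_i$, $z_j\in B_j$, $z\in B_k$, with $i,j,k$ distinct. Follow continuously the angle
\[
\Phi(t)=\arg\frac{z_j(t)-z(t)}{z_i(t)-z(t)}.
\]
If the sequence $\Phi(n)$, $n\ge0$, is unbounded, then every path from $z_i$ to $z_j$ meets $B_k$. If moreover $B_i$ and $B_j$ are connected, then $B_k$ separates them.
\end{theorem}

\begin{proof}
Suppose that a path $\gamma$ from $z_i$ to $z_j$ avoids $B_k$. For $w\notin f_t(\gamma)$, let $\Theta_t(w)$ be the increment of $\arg(\zeta-w)$ as $\zeta$ runs along $f_t(\gamma)$. It is continuous in $(t,w)$ and is a determination of $\arg[(z_j(t)-w)/(z_i(t)-w)]$. Since $z(t)\notin f_t(\gamma)$, the difference $\Phi(t)-\Theta_t(z(t))$ is constant.

The points $z(n)$ lie in a compact subset of $B_k$. Cover it by finitely many disks contained in $B_k$. By Lemma~\ref{lem:unb}, their centers can be joined to the exterior of $D$ by polygonal paths in $B_k$. Hence every $z(n)$ has such a path with at most $m$ segments, where $m$ does not depend on $n$.

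Take $n$ so large that $f^n(\gamma)\subset D$. The function $\Theta_n$ is continuous on $B_k$. At the outer end of the polygonal path we have $|\Theta_n|<\pi$, because $D$ is seen from there under an angle smaller than $\pi$. Along each segment, both $\arg(z_i(n)-w)$ and $\arg(z_j(n)-w)$ vary by less than $\pi$. Thus $|\Theta_n(z(n))|<(2m+1)\pi$, and $\Phi(n)$ is bounded. The last statement follows by extending paths inside the basins.
\end{proof}

Suppose now that the attractors are periodic orbits in the plane, with a common period $Q$. For $a\in A_i$ and $c\in A_k$, let $\nu(a,c)$ be the number of turns of $a(t)-c(t)$ during $0\le t\le Q$, divided by $Q$. The \emph{linking rate} $\nu_{ik}=\nu_{ki}$ is the average of $\nu(a,c)$ over $A_i\times A_k$.

\begin{corollary}\label{cor:link}
If $\nu_{ik}\ne\nu_{jk}$, then $B_k$ separates $B_i$ from $B_j$. In particular, three periodic attractors in the plane have Wada basins whenever $\nu_{12},\nu_{13},\nu_{23}$ are pairwise different.
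\end{corollary}

\begin{proof}
Since $\nu(f(a),f(c))=\nu(a,c)$, the average of $\nu(a,c)$ over $c\in A_k$ equals $\nu_{ik}$ for each fixed $a\in A_i$. Hence, for any $a\in A_i$ and $a'\in A_j$, some $c\in A_k$ satisfies $\nu(a,c)\ne\nu(a',c)$. By Theorem~\ref{th:wind}, every path from $a$ to $a'$ meets $B_k$. Every path from $B_i$ to $B_j$ extends inside these basins to a path of this kind.
\end{proof}

Wada basins can also occur when the attractors are not braided at all. The third criterion covers this case by adding transient trajectories. Let the attractors be periodic, with common period $Q$, on the plane or on the cylinder. To measure angles on the cylinder, we identify it with $\mathbb C\setminus\{0\}$ through $w=e^{v+\mathrm{i}x}$. The exterior $O=X\setminus D$ has one component in the plane, and an upper and a lower component on the cylinder.

Fix distinct $i,j,k$ and points $a\in A_i$, $a'\in A_j$. Consider the multivalued angle
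\[
\theta(w)=\arg\frac{a'-w}{a-w}.
\]
Each component of $O$, with its end filled in, is a disk of the Riemann sphere that contains neither $a$ nor $a'$. We can therefore choose a continuous branch $\theta_O$ on $O$. For each $c\in A_k$, we also choose a round disk $V_c\subset B_k$ centered at $c$, and a branch $\theta_c$ on it.

A \emph{probe} of $c$ is a point $z\in O$ such that $z(n)\in V_c$ for some positive multiple $n$ of $Q$. Let $\Phi_z(t)$ be the continuous determination of
\[
\arg\frac{a'(t)-z(t)}{a(t)-z(t)}
\]
that starts at $\theta_O(z)$. Define $\Phi_c(t)$ in the same way along the trajectory of $c$, starting at $\theta_c(c)$. The \emph{index} of the probe is
\begin{equation}\label{eq:index}
\iota(z)=\frac{1}{2\pi}\Big[\Phi_z(n)-\Phi_c(n)-\theta_c(z(n))+\theta_c(c)\Big].
\end{equation}
It counts the extra turns made during the transient. A \emph{certificate} for $(a,a';k)$ is either of the following.
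\begin{enumerate}[label=(\roman*)]
\item Two probes of the same point of $A_k$ that start in the same component of $O$ and have different indices.
\item On the cylinder, upper and lower probes $z_\pm$ of one point of $A_k$, and upper and lower probes $y_\pm$ of another, such that $\iota(z_+)-\iota(z_-)\ne\iota(y_+)-\iota(y_-)$.
\end{enumerate}

\begin{theorem}\label{th:probe}
The index is an integer, independent of $n$ and locally constant in $z$. A certificate for $(a,a';k)$ exists if and only if $a$ and $a'$ lie in different components of $D\setminus B_k$. If every triple $(a,a';k)$ has a certificate, then the basins are interlaced, and therefore Wada.
\end{theorem}

\begin{proof}
Let $W_c$ be the component of $B_k$ containing $c$. Every loop in $W_c$ lies in the topological disk $f^{-n}(V_c)\subset W_c$ for some multiple $n$ of $Q$. So $W_c$ is simply connected, and $\theta_c$ extends continuously to it. The probes of $c$ are exactly the points of $O\cap W_c$.

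Given a probe $z$, let $\beta(s)$, $0\le s\le1$, be the preimage under $f^n$ of the segment from $c$ to $z(n)$. It joins $c$ to $z$ in $W_c$. The angle
\[
\arg\frac{a'(t)-f_t(\beta(s))}{a(t)-f_t(\beta(s))}
\]
has a continuous determination on the rectangle $[0,1]\times[0,n]$. Computing its increment from $(0,0)$ to $(1,n)$ along the two halves of the perimeter gives
\[
[\theta_c(z)-\theta_c(c)]+[\Phi_z(n)-\theta_O(z)]
=[\Phi_c(n)-\theta_c(c)]+[\theta_c(z(n))-\theta_c(c)].
\]
That is,
\begin{equation}\label{eq:mismatch}
2\pi\,\iota(z)=\theta_O(z)-\theta_c(z),
\end{equation}
which proves the first claim.

Let $\Omega=O\cup B_k$, and denote the components of $O$ by $O_e$. The angle $\theta$ has a continuous branch on $\Omega$ exactly when the chosen branches can be shifted by multiples of $2\pi$ to agree on the overlaps. By Eq.~\eqref{eq:mismatch}, this means that there are integers $m_c,m_e$ with $\iota=m_c-m_e$ on every $O_e\cap W_c$. Such integers exist exactly when $\iota$ is constant on each overlap and, on the cylinder, its upper value minus its lower value is the same for all the $W_c$ that meet both components. Hence a continuous branch exists on $\Omega$ if and only if there is no certificate.

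On the other hand, a continuous branch exists exactly when every loop in $\Omega$ has the same winding number around $a$ and $a'$. We recall a standard fact of plane topology: two points of a compact set $K\subset\mathbb C$ lie in the same component of $K$ if and only if every loop in $\mathbb C\setminus K$ has the same winding number around both. Here $K=\mathbb C\setminus\Omega$ is $D\setminus B_k$, with the isolated point $0$ added in the case of the cylinder. This proves the second claim.

Finally, suppose that a path from $B_i$ to $B_j$ avoids $B_k$. Extend it inside the basins so that it joins points $a\in A_i$ and $a'\in A_j$. Its image under a large power of $f^Q$ joins $a$ to $a'$ in $D\setminus B_k$. Thus $(a,a';k)$ has no certificate.
\end{proof}

For three attracting fixed points there are three triples, and only certificates of type (i) occur. \emph{Six transient trajectories then constitute a proof of the Wada property.} In general, at most four are needed for each triple. Since the index is an integer, any error bound smaller than $\pi$ on the bracket in Eq.~\eqref{eq:index} determines it exactly.

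For periodic attractors, the method consists of the following steps.
\begin{enumerate}[label=(\alph*)]
\item Check (H1) and (H2), and follow the attractors over one common period.
\item In the plane, compute the linking rates. If $\nu_{ik}\ne\nu_{jk}$ for all distinct $i,j,k$, the basins are Wada.
\item Otherwise, determine the braid type. If it is pseudo-Anosov, the basins are Wada.
\item Otherwise, launch trajectories from outside $D$ and compute the indices of those that reach a disk $V_c$.
\item Stop when every triple has a certificate. The basins are then Wada.
\end{enumerate}
Partial results are exact as well: each separation that is established gives $\overline{B_i}\cap\overline{B_j}\subset\overline{B_k}$.

\subsection{\label{sec:anal}Analysis of the braiding method}

By the previous theorems, a positive verdict is always correct. We now show that the method misses no hyperbolic Wada boundary. Let $B=\bigcup_iB_i$, and let $\mathcal A=\bigcap_{n\in\mathbb Z}f^n(D)$ be the set of points with bounded orbit. The compact invariant set $\Lambda=\mathcal A\setminus B$ consists of the bounded orbits that do not converge to any of the attractors.

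\begin{theorem}\label{th:complete}
Let $f$ be a $C^1$ diffeomorphism and let the attractors be periodic. Suppose that $B$ is dense and that $\Lambda$ is uniformly hyperbolic, with one stable and one unstable direction. Then the following are equivalent: the basins are Wada; the basins are interlaced; every triple $(a,a';k)$ has a certificate.
\end{theorem}

We use the standard theory of hyperbolic sets, as in Secs.~6.4, 18.1 and 18.4 of \cite{kh}. The local manifolds $W^s_\delta(x)$ and $W^u_\delta(x)$ are arcs that depend continuously on $x\in\Lambda$. The set $\Lambda$ is locally maximal, because an orbit that stays near it is bounded and does not approach the attractors. Hence, for nearby $x,x'\in\Lambda$, the intersection $W^s_\delta(x)\cap W^u_\delta(x')$ is a single point of $\Lambda$. We also use the shadowing lemma: $\Lambda$ has an open neighborhood $G$ in which every pseudo-orbit is followed by a true orbit, with an error that tends to zero with the size of the jumps. We take $G$ bounded, with closure disjoint from the attractors.

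\begin{proof}
By Theorem~\ref{th:probe} and Lemma~\ref{lem:inter}, it suffices to show that the basins are not Wada when some $(a,a';k)$ has no certificate. In that case $a$ and $a'$ lie in one component of $D\setminus B_k$. A subsequence of its iterates under $f^Q$ converges in the Hausdorff metric. The limit is a continuum $\Gamma\subset\mathcal A\setminus B_k$ containing $a$ and $a'$.

Fix a small $\eta>0$. Call a continuum \emph{small} if it has more than one point, lies in $\mathcal A$, and is contained in a closed disk $\bar b(x,\eta)$ with $x\in\Lambda$.

\emph{Step 1: every small continuum is an arc of a local unstable manifold.}
Let $G'$ be any open neighborhood of $\Lambda$. The compact set $\mathcal A\setminus G'$ lies in $B$, so its forward iterates converge uniformly to the attractors and stay at a positive distance from $\Lambda$. Thus every point of $\mathcal A$ close enough to $\Lambda$ has its whole backward orbit in $G'$. By shadowing and local maximality, it lies on the local unstable manifold of a nearby point of $\Lambda$.

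For $\eta$ small enough, sliding along these manifolds defines a continuous projection of $\mathcal A\cap\bar b(x,\eta)$ to $\Lambda\cap W^s_\delta(x)$. The latter set contains no arc. Otherwise the local unstable manifolds through that arc, which lie in $\mathcal A$, would fill an open set by invariance of domain. Then $\operatorname{int}\mathcal A$ would be a nonempty bounded invariant open set, contrary to (H1). So a small continuum projects to a single point, as claimed.

\emph{Step 2: $B$ is dense in every such arc.}
Otherwise a subarc would lie in $\Lambda$. The local stable manifolds through it would fill an open set disjoint from $B$, but $B$ is dense.

\emph{Step 3: some small continuum in $\Gamma$ meets two basins.}
Suppose not. Then each one meets exactly one basin, by Steps 1 and 2. Color each point of $\Gamma\cap B$ by its basin. For $x\in\Gamma\cap\Lambda$, let $\Gamma_x$ be the component of $x$ in $\Gamma\cap\bar b(x,\eta)$. This disk does not contain $\Gamma$, so $\Gamma_x$ reaches its edge by the boundary bumping theorem. Hence $\Gamma_x$ is small, and we color $x$ by the basin that $\Gamma_x$ meets.

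This coloring is locally constant on $\Gamma\cap B$. Consider a sequence $y_m\to x\in\Lambda$ in $\Gamma$, and let $\tau_m$ be the component of $y_m$ in $\Gamma\cap\bar b(x,\eta/2)$. It reaches the edge of this disk, and the basin that it meets is the color of $y_m$. A subsequence of the $\tau_m$ converges to a subcontinuum of $\Gamma_x$ with more than one point. This limit meets the basin that colors $x$. Since that basin is open, infinitely many $\tau_m$ meet it too, so infinitely many $y_m$ have the color of $x$.

The coloring is therefore locally constant on all of the connected set $\Gamma$. This is impossible, since $a$ and $a'$ have different colors.

\emph{Step 4: there is a boundary point outside $\overline{B_k}$.}
We now have an unstable arc $\sigma\subset\Gamma$ whose ends lie in different basins. By Step 2, the closed sets $\overline{\sigma\cap B_l}$ cover $\sigma$, so two of them share a point $p$. Then $p\in M_l$ for some $l$. Moreover $p\notin B$, so $p$ belongs to $\Lambda$ and is not an end of $\sigma$.

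Suppose that $y_m\to p$ with $y_m\in B_k$. Let $n_m$ be the first time at which the orbit of $y_m$ leaves $G$, so that $n_m\to\infty$. Along a subsequence, $f^{n_m}(y_m)$ converges to a point $y\in\mathcal A\setminus G\subset B$. Since the basins are open and disjoint, $y\in B_k$. The sequence
\[
\dots,\ f^{-2}(p),\ f^{-1}(p),\ y_m,\ f(y_m),\ \dots,\ f^{n_m-1}(y_m)
\]
is a pseudo-orbit in $G$ with a single jump, whose size tends to zero. It is shadowed by the orbit of a point $y'_m$ near $y_m$, with an error that tends to zero. The backward half shows that $y'_m$ lies on the local unstable manifold of $p$ and tends to $p$. Hence $y'_m\in\sigma$ for large $m$. The forward half shows that $f^{n_m}(y'_m)\to y$, so $y'_m\in B_k$ for large $m$. This contradicts $\sigma\cap B_k=\emptyset$.

Thus $p\in M_l\setminus M_k$, and the basins are not Wada.
\end{proof}

The probes with a given index form an open set. Suppose that initial conditions are drawn independently from a positive density on $O$ and followed in parallel. Under the hypotheses of Theorem~\ref{th:complete}, the method then stops with probability one if the basins are Wada, and never stops otherwise.

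Next we show that, for fixed points in the plane, Theorem~\ref{th:braid} extracts all that the braid can tell.

\begin{theorem}\label{th:sharp}
Consider a braid type of $N\ge3$ fixed points in the plane that is not pseudo-Anosov. There is a smooth dissipative map with $N$ attracting fixed points of this braid type whose basins are not Wada.
\end{theorem}

\begin{proof}
The class preserves some essential curve. Indeed, a class of finite order that fixes at least three punctures of the sphere is the identity. If instead the class preserves a family of disjoint nonisotopic essential curves, it preserves each of them, since they enclose different sets of fixed points. Choose an invariant essential curve that encloses the least possible number $m$ of points, so that $2\le m<N$.

Up to conjugacy, the fixed points are $a_l=(l,0)$, and the curve bounds the round disk $\Delta$ with diameter $[3/4,m+1/4]\times\{0\}$. Represent the class by a compactly supported diffeomorphism $\varphi$ that fixes each $a_l$ and satisfies $\varphi(\Delta)=\Delta$. If $m=2$, its class on $\Delta$ is a power of the twist around $\partial\Delta$. In that case we also take $\varphi$ to be the identity on the segment $[a_1,a_2]$.

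Choose a smooth function $u$, equal to $-x$ for large $|x|$, whose zeros are simple and lie exactly at $1,\frac32,2,\dots,N$. Then $u'<0$ at $1,2,\dots,N$. Let $\psi_T$ be the flow of
\[
\dot x=u(x),\qquad \dot y=-Ly,\qquad L=1+\sup|u'|,
\]
and set $f=\psi_T\circ\varphi$. The flow fixes the $a_l$, so $f$ has the required braid type. Condition (H2) holds because far from the origin $\varphi$ is the identity and the flow points inward. As $T\to\infty$, we have $\det D\psi_T\le e^{-T}$ and $\|D\psi_T(a_l)\|\to0$, and $\psi_T(\Delta)$ approaches the segment $[a_1,a_m]$. For large $T$, therefore, (H1) holds, every $a_l$ is attracting and $f(\Delta)\subset\Delta$. In particular, $\operatorname{int}\Delta$ is disjoint from $\overline{B_N}$, and hence from $M_N$.

It remains to find a point of $M_1$ in $\operatorname{int}\Delta$. If $m=2$, then $f=\psi_T$ on the invariant segment $[a_1,a_2]$, whose midpoint lies in $\overline{B_1}\cap\overline{B_2}$. If $m\ge3$, the minimality of $m$ shows that the braid type of $a_1,\dots,a_m$ preserves no essential curve. By the first paragraph it is pseudo-Anosov. Theorem~\ref{th:braid} and Lemma~\ref{lem:inter}, applied to $B_1,\dots,B_m$, then give a point of $\overline{B_1}\cap\overline{B_2}$ on $[a_1,a_2]$.
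\end{proof}

We close with three examples. The first is a dissipative oscillator in the plane,
\[
\ddot x+\mu\dot x+g(x,t)=0,\qquad\mu>0,
\]
with $g$ smooth and periodic in $t$, such as the Duffing oscillator. If $d$ is the difference of two solutions, the vector $(d,\dot d)$ always crosses the axis $d=0$ clockwise. Its angle is therefore $-\pi$ times the number of zeros of $d$, up to a bounded error. So $-2\nu_{ik}$ is the number of crossings of two time series per forcing period, averaged over their relative phases. Corollary~\ref{cor:link} becomes a statement about steady responses alone: \emph{three stable periodic responses have Wada basins if their three pairs of time series cross at three different mean rates}. By Theorem~\ref{th:wind}, the same holds for three responses on chaotic attractors with connected basins.

The second example can be checked by hand. Consider the kicked oscillator
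\begin{equation}\label{eq:kick}
x_{n+1}=h(x_n)-b\,x_{n-1},\qquad0<b<1,
\end{equation}
with $h$ bounded and $C^1$. The map $f(x,y)=(h(x)-by,x)$ has Jacobian $b$, and (H2) follows from $|x_{n+1}|\le\sup|h|+b|x_{n-1}|$. We join the identity to $f$ by a vertical contraction, a counterclockwise quarter turn and a horizontal shear. Let $d_n\neq0$ be the difference of two solutions. The vector $(d_n,d_{n-1})$ can cross the horizontal axis only during the quarter turn, and it does so exactly when $d_nd_{n-1}<0$. Hence $2\nu$ is the mean number of sign changes of $d_n$ per step.

Now let $h$ take the values
\[
\begin{array}{c|cccccc}
x&-1&0&1&2&3&4\\\hline
h(x)&\ 3+3b\ &\ 0\ &\ 2+4b\ &\ 4+b\ &\ -1-b\ &\ 1+2b
\end{array}
\]
with $h'=0$ at these six points. The periodic sequences $A_1=(0)$, $A_2=(-1,3)$ and $A_3=(1,2,4)$ solve Eq.~\eqref{eq:kick}. At all their points $Df$ is the same matrix, with eigenvalues $\pm\mathrm{i}\sqrt b$, so they are attractors. The difference of $A_3$ and $A_2$ is the periodic sequence $(2,-1,5,-2,3,1)$, which changes sign four times in six steps. Therefore
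\[
2\nu_{12}=1,\qquad2\nu_{13}=0,\qquad2\nu_{23}=2/3.
\]
The three basins are Wada for every $b\in(0,1)$ and every such $h$, whatever tangencies or further attractors the map may have.

The third example is the Borromean braid $(\sigma_1\sigma_2^{-1})^3$. All its linking rates vanish, so Corollary~\ref{cor:link} gives no information. However, its matrix under Eq.~\eqref{eq:mat} has trace $18$. By Theorem~\ref{th:braid}, any three attracting fixed points that trace this braid have Wada basins.

\section{\label{sec:concl}Conclusions}

The merging method compares boundaries in a picture. We have shown that, in two-dimensional dissipative systems, the exact equality of those boundaries follows from a finite amount of topological data. A pseudo-Anosov braid of attractors forces it, and for fixed points in the plane no other braid does. For periodic attractors with an inconclusive braid, finitely many transients can prove it. Such transients exist for every hyperbolic Wada boundary between basins whose union is dense.

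The method relies on invertibility, area contraction and two dimensions. It does not cover Hamiltonian escape basins or Newton's method, where the merging method remains applicable. A search that has not yet found a certificate does not prove that the basins are not Wada, and we do not know how far Theorem~\ref{th:complete} extends beyond hyperbolic boundaries. We report no numerical computations. Applying the method rigorously to a particular differential equation requires validated enclosures of its attractors, of a disk in the basin around each attractor point, and of a few trajectories of finite length.

\end{document}
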